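\documentclass[twocolumn,aps,pre,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Infinite System of Brownian Particles: The Odds of Ever Leading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinitely many independent Brownian particles start on a half-line, and the right-most one is the leader. We prove that for the equidistant initial configuration the $k^{\text{th}}$ particle ever leads with probability $4\kappa\,k^{-1}\ln k$ to leading order. Here $\kappa$ is the rate at which new leaders emerge in the Brown--Resnick particle system, and $3/5\leq\kappa\leq 17/20$. This corrects an earlier prediction by a factor of order $(\ln k)^{3/2}$. The result extends to Poisson and power-law initial configurations. We also find the criterion for eternal failure to be possible, and we show that the $k^{\text{th}}$ particle is the first to catch the initial leader with probability $\exp[-\tfrac14(\ln k)^2-(1.39\ldots+o(1))(\ln k)^{4/3}]$.
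\end{abstract}
\maketitle

\section{Introduction}

How likely is a competitor who starts far behind to be, at least once, ahead of everybody? Krapivsky \cite{K20} posed this question for a contest in which infinitely many scores diffuse independently. The same model describes a lamb pursued by a pride of lions \cite{KR96,KR99}.

The particles have positions $y_j(t)=-a_j+B_j(t)$, where $0=a_1<a_2<\ldots$ and the $B_j$ are independent standard Brownian motions. (The diffusion coefficient only sets the unit of time.) A particle leads when it is to the right of all others. Let $Q_k$ be the probability that particle $k$ ever leads. The opposite outcome is called eternal failure. For the equidistant configuration, an approximate calculation \cite{K20} gave
\begin{equation}
\label{old}
Q_k\simeq e^{-2}k^{-1}(\ln k)^{-1/2}
\end{equation}
where $\simeq$ means that the ratio tends to one. We know of no later improvement.

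We prove that the true decay is slower. If $a_j\simeq {\rm const}\times j^{\beta}$ with $\beta>0$, then
\begin{equation}
\label{main}
Q_k\simeq 4\kappa\beta\,\frac{\ln k}{k}\qquad\text{as}\quad k\to\infty
\end{equation}
The equidistant configuration has $\beta=1$. The universal constant $\kappa$ is defined by Eq.~\eqref{kappa} below. We have no closed form for it, but we derive a variational formula and the bounds
\begin{equation}
\label{bounds}
\tfrac35\leq\kappa\leq\tfrac{17}{20}
\end{equation}
The average number of different leaders up to time $t$, asked for in \cite{KR99,K20}, is
\begin{equation}
\label{number}
\mathcal N(t)\simeq\frac{\kappa}{2\beta}\,(\ln t)^2
\end{equation}

In a system of $N$ particles, a laggard stays out of the lead up to time $t$ with probability decaying as $t^{-\psi_N}$. Our method gives
\begin{equation}
\label{psi}
\psi_N\simeq 2\kappa\,\frac{\ln N}{N}
\end{equation}
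Since $2\kappa\geq 6/5$, this corrects the amplitude in the prediction $\psi_N\simeq N^{-1}\ln N$ of Ref.~\cite{laggard}.

It was conjectured in \cite{K20} that
\begin{equation}
\label{strict}
1=Q_1>Q_2>\cdots,\qquad \lim_{k\to\infty}Q_k=0
\end{equation}
for general initial configurations. Assuming only that $\liminf a_j/\ln j>0$, we show that \eqref{strict} holds if and only if
\begin{equation}
\label{test}
\sum_{j\geq2}\frac{\ln j\,\ln a_j}{j^2}<\infty
\end{equation}
When the series diverges, $Q_k=1$ for all $k$.

Finally, let $W_k$ be the probability that particle $k$ is the winner, that is, the first to catch particle 1. For $\beta=1$ we obtain
\begin{equation}
\label{Wk}
\ln W_k=-\frac{(\ln k)^2}{4}-\left[\frac{3\omega}{2^{7/3}}+o(1)\right](\ln k)^{4/3}
\end{equation}
where $-\omega=-2.338\ldots$ is the first zero of the Airy function. The leading term is half of the one predicted in \cite{K20}. Equations \eqref{main}, with $\beta=1$, and \eqref{Wk} also hold after averaging over Poisson initial configurations, the annealed case left open in \cite{K20}.

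The position of the leader at a single time is well understood \cite{SS07}. The motion of the foremost among many diffusing particles is described by the limit found by Brown and Resnick \cite{BR77}. Its multi-time statistics and the reshuffling of ranks are studied in \cite{LD,BKM}, and the partition of time among the leaders in \cite{DK}. We combine this limit with the double-sum method of Pickands \cite{Pickands}, applied here to a random boundary.

\section{Eternal Failure}
\label{sec:eternal}

Rescale space and time so that $a_j\simeq j^\beta$, and put $\alpha=1/\beta$. The counting function $\nu(x)=\#\{j:a_j\leq x\}$ then obeys
\begin{equation}
\label{count}
\lambda^\alpha\nu(x/\lambda)=x^\alpha+o(1+x^\alpha)
\end{equation}
as $\lambda\to0$, uniformly in $x>0$. Below, $c$ and $C$ denote positive constants independent of $k$ and of the (large) time. We often use the Gaussian bound
\begin{equation}
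\label{meet}
\PP(k\text{ meets }1\text{ before time }t)\leq e^{-a_k^2/4t}
\end{equation}

To define $\kappa$, take Poisson points $z_i$ with intensity $e^{-z}dz$ and independent standard Brownian motions $w,w_1,w_2,\ldots$. Set $M(r)=\max_i[z_i+w_i(r)]$ and
\begin{equation}
\label{H}
H(T)=\Big\langle\exp\max_{0\leq r\leq T}[w(r)-M(r)]\Big\rangle
\end{equation}
A particle added at $z$ leads during $[0,T]$ when $z>-\max(w-M)$. Integrating against $e^{-z}dz$ shows that $H(T)$ is the average number of different leaders during $[0,T]$. The points $z_i+w_i(r)-r/2$ have the same law for all $r$ \cite{BR77}, so $H$ is subadditive. It is finite and continuous by the argument leading to \eqref{moments} below. Hence the limit
\begin{equation}
\label{kappa}
\kappa=\lim_{T\to\infty}\frac{H(T)}{T}
\end{equation}
exists.

\subsection{Short time intervals}
\label{sec:short}

Define $u=u(t)>0$ and $\lambda=u/\sqrt t$ by
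\begin{equation}
\label{u}
\frac{e^{-u^2/2}}{\sqrt{2\pi}\,u}=\frac{\lambda^\alpha}{\Gamma(1+\alpha)}
\end{equation}
Then $u$ is increasing, $u^2=\alpha\ln t+O(\ln\ln t)$, and $d\ln\lambda/d\ln t\to-1/2$. The front is at $u\sqrt t$ and has width $1/\lambda$. Near it we write
\begin{equation*}
\lambda\,y_j(t+r/\lambda^2)-u^2=Z_j+w_j(r),\qquad r\geq0
\end{equation*}
The $w_j$ are standard Brownian motions independent of the $Z_j$. The density of $Z_j$ is exactly $p_j\,g_j(z)\,e^{-z}$, where
\begin{equation}
\label{pj}
p_j=\frac{\lambda^\alpha e^{-\lambda a_j}}{\Gamma(1+\alpha)},\qquad
g_j(z)=e^{-(z+\lambda a_j)^2/2u^2}
\end{equation}
Summation by parts and \eqref{count} give $\sum p_j\to1$ and $\sum p_j(\lambda a_j)^2=O(1)$ as $t\to\infty$. Also $\max p_j\to0$. Therefore, for each $z$,
\begin{equation}
\label{intensity}
\sum_{j\ne k}p_jg_j(z)\to1
\end{equation}
uniformly in $k$, and these sums are bounded uniformly in $z$.

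Fix $T$. Let $M_k(r)=\max_{j\ne k}[Z_j+w_j(r)]$, and let
\begin{equation*}
Y=\max\Big\{0,\,-\min_{0\leq r\leq T}M_k(r)\Big\}
\end{equation*}
measure how far the rivals of $k$ fall behind the front. Let $0\leq h\leq u$. For a particle with $\lambda a_j\leq1$, the event
\begin{equation*}
1-h\leq Z_j\leq 2-h,\qquad \min_{r\leq T}w_j(r)\geq-1
\end{equation*}
has probability at least $c\,p_je^h$, because $g_j\geq e^{-1/2}$ in this range. If $j\neq k$, this event forces $Y\leq h$. The $p_j$ of such particles add up to at least $c$, so by independence
\begin{equation}
\label{tail}
\PP(Y>h)\leq\exp(-ce^h),\qquad 0\leq h\leq u
\end{equation}
For $u\leq h\leq u^3$, monotonicity gives the bound $\exp(-ce^{h^{1/3}})$. For $h\geq u^3$ and $k\geq2$ we use $M_k\geq Z_1+w_1$. Since $Z_1$ is Gaussian with mean $-u^2$ and variance $u^2$, we get the bound $Ce^{-ch^2/u^2}\leq Ce^{-ch^{4/3}}$. Thus for every $q>0$
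\begin{equation}
\label{moments}
\langle e^{qY}\rangle\leq C_{q,T}\qquad(k\geq2)
\end{equation}

We next show that $M_k$ converges in law to $M$ on $[0,T]$. Fix $h$ and retain only the paths $Z_j+w_j$, $j\ne k$, whose maximum is at least $-h$. Path $j$ is retained with probability at most $Cp_je^h$. By Le Cam's inequality \cite{LeCam}, the total variation distance between the retained paths and a Poisson process of the same intensity is at most $\sum_j(Cp_je^h)^2\to0$. By \eqref{intensity} and dominated convergence, this intensity converges in total variation to that of the retained paths $z_i+w_i$. The retained paths determine $M_k$ when $Y\leq h$. Letting $h\to\infty$ and using \eqref{tail} proves the claim.

Particle $k\geq 2$ leads during $[t,t+T/\lambda^2]$ exactly when $Z_k>-\Delta$, where $\Delta=\max_{r\leq T}(w_k-M_k)$ is independent of $Z_k$. The probability of this event is
\begin{equation*}
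\Pi_k(t,T)=p_k\Big\langle\int_{-\Delta}^\infty dz\,g_k(z)e^{-z}\Big\rangle
\end{equation*}
We have $\Delta\leq R$, where $R=Y+\max_{r\leq T}w_k$ has bounded exponential moments by \eqref{moments}. Thus $e^\Delta$ is uniformly integrable, and as $t\to\infty$
\begin{align}
\label{one-up}
\Pi_k(t,T)&\leq C_T\,p_k &&\text{for all }k\geq2\\
\label{one}
\Pi_k(t,T)&\simeq H(T)\,p_k &&\text{uniformly for bounded }\lambda a_k
\end{align}

This already rules out \eqref{old}. Take the equidistant configuration, $T=0$, and the time at which $\lambda a_k=1$. Since $H(0)=1$, particle $k$ leads at this single instant with probability $\simeq 1/(ek)$.

\subsection{The entire history}
\label{sec:sum}

By \eqref{meet}, times before $t_0=a_k$ contribute at most $e^{-a_k/4}$ to $Q_k$. We divide the remaining time by the grid
\begin{equation}
\label{grid}
t_{n+1}=t_n+\lambda_n^{-2}=t_n(1+u_n^{-2})
\end{equation}
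where $u_n=u(t_n)$ and $\lambda_n=\lambda(t_n)$. Let $A_n$ be the event that $k$ leads during $[t_n,t_{n+1}]$. The numbers $x_n=\lambda_na_k$ decrease from $x_0\gg1$ to zero. Uniformly in $n$, as $k\to\infty$,
\begin{equation*}
\ln\frac{x_n}{x_{n+1}}\simeq\frac1{4\alpha\ln(a_k/x_n)},\qquad
p_k(t_n)\simeq\frac{x_n^\alpha e^{-x_n}}{\Gamma(1+\alpha)\,k}
\end{equation*}
Fix $\epsilon>0$ and call $\epsilon\leq x_n\leq1/\epsilon$ the window. The sum of $p_k(t_n)$ over the window is a Riemann sum:
\begin{equation}
\label{Sigma}
\Sigma\simeq\frac{4\beta\ln k}{k}\int_\epsilon^{1/\epsilon}dx\,\frac{x^{\alpha-1}e^{-x}}{\Gamma(\alpha)}
\end{equation}
For any integer $i$, at most $C(\ln k+|i|)$ of the $x_n$ lie in $[e^i,e^{i+1}]$. By \eqref{one-up}, the $A_n$ outside the window therefore have total probability at most $k^{-1}\ln k$ times a factor that vanishes with $\epsilon$.

Inside the window we must control repeated successes. Let $U_n=B_k(t_n)/\sqrt{t_n}$, and let $R_n$ be the variable $R$ for $t=t_n$ and $T=1$. The event $A_n$ implies $U_n\geq u_n-R_n/u_n$. For $m>n$, the event $A_m$ implies $U_m\geq u_n-R_m/u_n$, because $u$ increases. Write
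\begin{equation*}
U_m=\varrho\,U_n+\sqrt{1-\varrho^2}\,G,\qquad\varrho=\sqrt{t_n/t_m}
\end{equation*}
with $G$ standard Gaussian. Adding the two inequalities, we find on $A_n\cap A_m$
\begin{equation*}
u_n(U_n-u_n)\geq\theta^2-\theta G-R_n-R_m
\end{equation*}
where $\theta^2=u_n^2(1-\varrho)/(1+\varrho)$. The right side depends only on the other particles and on the increments of $B_k$ after $t_n$. It is thus independent of the left side, whose density is at most $p_1(t_n)e^{-z}$. H\"older's inequality with exponents $\frac32,6,6$ gives
\begin{align*}
\PP(A_n\cap A_m)&\leq p_1(t_n)\,e^{-\theta^2}\big\langle e^{\theta G+R_n+R_m}\big\rangle\\
&\leq Cp_1(t_n)\,e^{-\theta^2/4}
\end{align*}
In the window $p_1\leq e^{1/\epsilon}p_k$, and $\ln(t_m/t_n)\simeq(m-n)/u_n^2$ is bounded. Hence $\theta^2=u_n^2\tanh[\frac14\ln(t_m/t_n)]$ is at least a constant times $m-n$, and
\begin{equation}
\label{pair}
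\PP(A_n\cap A_m)\leq C_\epsilon\,p_k(t_n)\,e^{-c_\epsilon(m-n)}
\end{equation}

Now split the window into groups of $T$ consecutive intervals. One incomplete group is negligible by \eqref{one-up}. A group lasts $[T+o(1)]/\lambda^2$, and $p_k$ is asymptotically constant on it. By \eqref{one}, the probabilities of leading in the individual groups add up to $[H(T)/T+o(1)]\Sigma$. By Bonferroni's inequality, this overestimates the probability of their union by at most the sum of $\PP(A_n\cap A_m)$ over $n<m$ in different groups. At most $d$ such pairs have $n$ in a given group and $m-n=d$, so \eqref{pair} bounds this sum by $C_\epsilon\Sigma/T$. Thus
\begin{equation*}
\limsup_{k\to\infty}\left|\frac{\PP(k\text{ leads in the window})}{\Sigma}-\frac{H(T)}{T}\right|\leq\frac{C_\epsilon}{T}
\end{equation*}
Sending $T\to\infty$ and then $\epsilon\to0$ proves \eqref{main}. That $\kappa>0$ is shown in the next subsection.

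The calculation behind \eqref{old} drops terms of order $\ln\ln t$ from the exponent of a Gaussian density. Such terms change the power of $\ln k$, which explains the discrepancy.

Our argument applies to any window $x'\leq x_n\leq x''$. Hence, given success, the value of $\lambda a_k\simeq a_k\sqrt{2\ln k/t}$ at the first moment of leadership has the limiting density $x^{\alpha-1}e^{-x}/\Gamma(\alpha)$. In particular, a particle with large $k$ and $a_k\leq t^{1/2-\epsilon}$ has led by time $t$ with probability $\simeq Q_k$. By \eqref{meet}, the particles with $a_k\geq t^{1/2+\epsilon}$ together contribute $o(1)$ to $\mathcal N(t)$. Since $\sum_{k\leq K}Q_k\simeq2\kappa\beta(\ln K)^2$, we arrive at \eqref{number}.

\subsection{The amplitude}

Replacing $M(r)$ in \eqref{H} by the deterministic front $r/2$ would give the classical Pickands constant, equal to $1/2$ in our units. We now show that the fluctuations of the front increase this value.

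Take $N$ independent Brownian motions with drift $-1/2$, reflected at $-\ln N$ and started from their stationary density $N^{-1}e^{-z}$. Let $\sigma$ be the first time at which a tagged one leads. For fixed $T$, with probability $1-o(1/N)$, all free displacements during $[0,T]$ are smaller than $\frac15\ln N$ and some particle starts above $-\frac15\ln N$. On this event no particle touching the wall can lead, so the wall may be ignored. The common drift is irrelevant as well. Section~\ref{sec:short} then applies with $p_j=1/N$, with $g_j$ the indicator of $z>-\ln N$, and with $\ln N$ replacing $u$ in the tail bounds. It gives $N\PP(\sigma\leq T)\to H(T)$.

By stationarity, $\PP(\sigma\leq T)\leq(T+1)\PP(\sigma\leq1)$. Dominated convergence yields
\begin{equation*}
\lim_{N\to\infty}qN\langle e^{-q\sigma}\rangle=q^2\int_0^\infty dT\,e^{-qT}H(T)
\end{equation*}
and the right side tends to $\kappa$ as $q\to0$.

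For a stationary reversible diffusion, the Dirichlet principle \cite{FOT} states that $q\langle e^{-q\sigma}\rangle$ is the minimum of $\langle\frac12|\nabla F|^2+qF^2\rangle$ over functions $F$ equal to one on the target set. We use the variables $e^{-z}$, which are uniform on $[0,N]$. Call the tagged one $v$ and the others $\gamma_1<\gamma_2<\ldots$, so that $\langle\gamma_i\rangle=i$. Then
\begin{equation}
\label{var}
\kappa=\lim_{q\to0}\lim_{N\to\infty}\min_F\mathcal J[F]
\end{equation}
where $0\leq F\leq 1$, $F=1$ for $v\leq\gamma_1$, and
\begin{equation*}
\mathcal J=\Big\langle\int_0^N\! dv\Big[\tfrac12(v\partial_vF)^2+\tfrac12\sum_i(\gamma_i\partial_{\gamma_i}F)^2+qF^2\Big]\Big\rangle
\end{equation*}

For the upper bound take $F=\sum_{i\leq3}c_i\min(1,\gamma_i/v)$ with $c_i\geq0$ and $\sum c_i=1$. Extending the integral to infinity gives
\begin{equation*}
\mathcal J\leq\tfrac12\sum_{i,l}c_ic_l\min(i,l)+\tfrac12\sum_i i\,c_i^2+O(q)
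\end{equation*}
The weights $(\frac7{10},\frac2{10},\frac1{10})$ yield $\kappa\leq\frac{11}{20}+\frac6{20}=\frac{17}{20}$.

For the lower bound we use a trial flow, as in Thomson's principle. Condition on $\gamma_2,\gamma_3,\ldots$, so that $\gamma_1$ is uniform on $[0,\gamma_2]$. Put $v=\gamma_2\xi$, $\gamma_1=\gamma_2\zeta$ and $L=N/\gamma_2$. Discarding the other derivatives gives $\mathcal J\geq\langle\gamma_2I\rangle$ with
\begin{equation*}
I=\int_0^Ld\xi\int_0^1d\zeta\,\big[\tfrac12\xi^2F_\xi^2+\tfrac12\zeta^2F_\zeta^2+qF^2\big]
\end{equation*}
Suppose that $I\leq1$ and $L\geq2$. Then some $\ell\in[L/2,L]$ has $\int_0^1 d\zeta\,F(\ell,\zeta)^2\leq2/(qL)$. In the region $\Omega=\{0<\zeta<\min(\xi,1),\ \xi<\ell\}$ consider the divergence-free field
\begin{equation*}
{\bf J}=(\Psi_\zeta,-\Psi_\xi),\qquad\Psi=\zeta^{3/2}\min(\xi,1)
\end{equation*}
It has no flux through the sides $\zeta=0$ and $\zeta=1$, while $F=1$ on the side $\zeta=\xi$. Therefore
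\begin{equation*}
-\int_\Omega{\bf J}\cdot\nabla F=\int_0^1d\zeta\,\tfrac32\sqrt\zeta\,[1-F(\ell,\zeta)]\geq1-\frac{C}{\sqrt{qL}}
\end{equation*}
Integrating separately over $\xi<1$ and $\xi>1$, we also have
\begin{equation*}
\int_\Omega\left(\frac{\Psi_\zeta^2}{\xi^2}+\frac{\Psi_\xi^2}{\zeta^2}\right)\leq\frac{13}{24}+\frac98=\frac53
\end{equation*}
The Cauchy--Schwarz inequality gives $(\int_\Omega{\bf J}\cdot\nabla F)^2\leq\frac{10}{3}I$, so $I\geq\frac3{10}-C(qL)^{-1/2}$. For $q\leq1$ this bound holds trivially when $I>1$ or $L<2$. Since $\gamma_2$ has mean 2 and bounded moments, $\kappa\geq\frac35$. This completes the proof of \eqref{bounds}.

\subsection{Finite and sparse systems}

Let $N$ particles start at the origin. The processes $U_j(s)=e^{-s/2}B_j(e^s)$ are stationary Ornstein--Uhlenbeck (OU) processes with generator $\frac12(\partial_x^2-x\partial_x)$. Let $\pi_N(S)$ be the probability that a tagged particle leads for some $s\in[0,S]$. Equations \eqref{one} and \eqref{pair} hold with the same proofs if we set $a_j=0$ and replace the right side of \eqref{u} by $1/N$. Now $p_j=1/N$, and the grid \eqref{grid} on $[1,e^S]$ has $\simeq Su^2\simeq 2S\ln N$ intervals. Grouping them as before gives, for fixed $S$,
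\begin{equation}
\label{piN}
\pi_N(S)\simeq2\kappa S\,\frac{\ln N}{N}
\end{equation}

The configurations in which the tagged particle does not lead form a cone. The positive harmonic function $\varphi$ that vanishes on its boundary is homogeneous of degree $2\psi_N$ \cite{DeB}. So $\varphi$ is the ground state of the OU process killed on leaving the cone, with eigenvalue $\psi_N$. Extend $\varphi$ by zero and normalize it by $\langle\varphi^2\rangle=1$. The Gaussian Poincar\'e inequality gives $1-\langle\varphi\rangle^2\leq\langle|\nabla\varphi|^2\rangle=2\psi_N$. The spectral expansion then yields, as in \cite{AB},
\begin{equation*}
(1-2\psi_N)\,e^{-\psi_NS}\leq1-\pi_N(S)\leq e^{-\psi_NS}
\end{equation*}
Thus $\pi_N/(S+2)\leq\psi_N\leq-S^{-1}\ln(1-\pi_N)$. Using \eqref{piN} and letting $S\to\infty$ proves \eqref{psi}.

We return to infinite systems, assuming only $\liminf a_j/\ln j>0$. Since $\psi_N$ is comparable to $\sum_{j>N}j^{-2}\ln j$, exchanging summations shows that, for any $b>0$, condition \eqref{test} is equivalent to the convergence of $\sum_m\psi_{\nu(e^{bm})}$, summed over large $m$. We call $[e^m,e^{m+1}]$ the $m^{\text{th}}$ epoch.

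Suppose that the series diverges. Fix $k$ and put $N_m=\nu(e^{2m})$. As in \eqref{meet}, for large $m$ the probability that some particle $j>N_m$ meets $k$ by the end of epoch $m$ is at most $\sum_{j>N_m}\exp(-ce^ma_j)$, which is summable in $m$. So if $k$ eventually stops leading, then almost surely there is an $m_0$ such that in each epoch $m\geq m_0$ it never leads among the first $N_m$ particles.

Moving the starting points of the other particles to the origin enlarges this event. Moving that of $k$ replaces the law of the paths on $t\geq1$ by an equivalent one. Once all particles start at the origin, the killed OU evolution over epoch $m$ has $L^2$ norm $e^{-\psi_{N_m}}$, whatever additional free coordinates are included. The event thus has probability at most $\prod_{m\geq m_0}e^{-\psi_{N_m}}=0$. Every particle leads at arbitrarily late times, and $Q_k=1$.

Suppose next that the series converges, and put $N_m=\min\{\nu(e^{m/4}),m^2\}$. If $k$ leads during epoch $m$, then $B_k\geq y_k$ is ahead of $N_m-1$ specified other particles with $a_j\leq e^{m/4}$. Moving their starting points to the origin changes the law on $t\geq e^m$ by at most $m^2e^{-m/4}$ in total variation. Hence
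\begin{equation*}
\PP(k\text{ leads in epoch }m)\leq\pi_{N_m}(1)+m^2e^{-m/4}
\end{equation*}
The right side is summable by \eqref{piN} and does not depend on $k$. So each particle eventually stops leading. Using \eqref{meet} for $t\leq a_k$, we also get $Q_k\to0$.

It remains to prove strict monotonicity. Particle $k+1$ cannot lead before it first meets $k$, and exchanging the two paths after this meeting preserves the law. Therefore $Q_k-Q_{k+1}$ is the probability that $k$ leads before the meeting and never afterwards.

Choose $t_1$ so that, with positive probability, neither particle leads at any $t\geq t_1$. On this event, condition on their paths after $t_1$ and on all other paths, whose maximum $y_*(t)$ is continuous. On $[0,t_1]$ the two particles are independent Brownian bridges ending below $y_*(t_1)$. Require that $y_k>y_{k+1}$ throughout $[0,t_1/2]$, with $y_k>y_*$ somewhere in this interval. Require also that $y_k<y_*$ throughout $[t_1/2,t_1]$, with $y_k<y_{k+1}$ somewhere in it. These conditions define a non-empty open set of paths, which has positive probability. Hence $Q_k>Q_{k+1}$, and the criterion \eqref{test} is proved.

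For example, if $a_j=\exp[j/(\ln j)^\gamma]$ for large $j$, eternal failure is possible exactly when $\gamma>2$. For geometrically growing $a_j$ it is impossible.

\section{Winners}
\label{sec:winners}

We again take $a_j\simeq j^\beta$ and now regard particle 1 as a target. We allow its diffusivity to be $\delta>0$ times that of the searchers, so $y_1=\sqrt\delta\,B_1$. Let $P(t)$ be the probability that it has not been caught by time $t$. With $\eta=\alpha/\delta$, define
\begin{equation*}
\Phi(S)=\frac{\eta S^2}{16}+\frac{3\omega\,\eta^{1/3}}{2^{11/3}}\,S^{4/3}
\end{equation*}
We prove that
\begin{align}
\label{P}
\ln P(e^S)&=-\Phi(S)+o(S^{4/3})\\
\label{W}
\ln W_k&=-\Phi(2\beta\ln k)+o\big[(\ln k)^{4/3}\big]
\end{align}
For $\beta=\delta=1$, Eq.~\eqref{W} reduces to \eqref{Wk}.

The leading term of \eqref{P} is half of the one given in \cite{KR99} and used in \cite{K20}. The reason is simple. For $\delta=1$, a target facing $N\gg1$ searchers has survival exponent $\simeq\frac14\ln N$ \cite{KR96,LS}. For $\beta=1$ the effective number of searchers grows as $\sqrt t$. The exponent must be integrated over $\ln t$, whereas Ref.~\cite{KR99} uses its final value.

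We begin with the upper bounds. Cover $\sqrt S\leq\ln t\leq S$ by $O(S^2)$ intervals of the grid \eqref{grid}. On each, apply \eqref{tail} with $k=1$ and $h=4\ln S$. Except with probability $CS^2e^{-cS^4}$,
\begin{equation*}
\max_{j\geq2}y_j(t)\geq\sqrt{t\,(\alpha\ln t-C\ln S)}
\end{equation*}
throughout this period. Survival then requires $U_1(s)\geq b_m$ on $[m,m+1]$ for all integers $\sqrt S\leq m\leq S-1$, where $b_m^2=\eta m-C\ln S$.

This has probability at most $\exp[-\sum\Lambda(b_m)]$, where $\Lambda(b)$ is the lowest eigenvalue of the OU process killed below $b$. Equivalently, $\Lambda(b)$ is the Dirichlet ground state energy of $-\frac12\partial_x^2+\frac18x^2-\frac14$ on $x>b$. We bound $x^2$ from below by $b^2+2b(x-b)$ and solve the resulting Airy problem:
\begin{equation*}
\Lambda(b)\geq\frac{b^2}{8}+\frac{\omega\,b^{2/3}}{2^{5/3}}-\frac14
\end{equation*}
Summation gives $\ln P(e^S)\leq-\Phi(S)+O(S\ln S)$.

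If $k$ wins, then either the target survives until $t_*=a_k^2/(\ln a_k)^3$, or $k$ meets it earlier. Thus
\begin{equation*}
W_k\leq P(t_*)+\exp\!\left[-\frac{(\ln a_k)^3}{2+2\delta}\right]
\end{equation*}
Since $\ln t_*=2\beta\ln k+O(\ln\ln k)$, the upper bound in \eqref{W} follows.

For the lower bounds, let $S$ be a large integer. We separate the target from the searchers by the barrier
\begin{equation*}
y=\sqrt{\delta t}\;b(\ln t),\qquad\delta\,b(s)^2=\alpha s+6\ln S
\end{equation*}
for $1\leq t\leq e^S$, joined linearly to $y=-a_2/2$ at $t=0$. Searcher $j$ crosses the linear part with probability at most $\exp(-a_j\sqrt{6\ln S})$, and the sum over $j\geq2$ tends to zero. During $s\leq\ln t\leq s+1/S$, it reaches the barrier with probability at most
\begin{equation*}
\exp\!\left[-\frac{\delta e^sb(s)^2+a_j^2}{2e^{s+1/S}}\right]\leq\frac{C}{S^3}\,e^{-\alpha s/2}\exp\!\left[-\frac{a_j^2}{6e^s}\right]
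\end{equation*}
The sum over $j$ is $O(S^{-3})$, and there are $S^2$ such periods. So all searchers stay behind the barrier with probability tending to one.

The target is ahead of the barrier when $V(s)=U_1(s)-b(s)$ is positive. This process has unit diffusion and drift $-f$, where $f=(V+b)/2+b'$. Its Girsanov density with respect to Brownian motion is $\exp[-\int f\,dV-\frac12\int f^2ds]$. The functions $b'$, $b''$ and $bb'$ are bounded. On paths with $0<V<1$, It\^o's formula therefore gives $\int f\,dV=O(S)$, and the density equals
\begin{equation}
\label{Girsanov}
\exp\!\left[-\frac{\eta S^2}{16}-\int_0^Sds\,\frac{bV}{4}+O(S\ln S)\right]
\end{equation}

The linear potential in \eqref{Girsanov} confines $V$ to a thin layer, as for Brownian motion above a curved wall \cite{FS}. Put $\ell_m=[b(m+1)/4]^{-1/3}$. As $S\to\infty$, we have $\ell_m\to0$ and $\ell_{m+1}/\ell_m\to1$ uniformly in $m\geq0$. Fix $K\geq4$. We require $V(m)\in[\ell_m,2\ell_m]$ at integer times, and $0<V<K\ell_m$ on $[m,m+1]$.

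On each such interval we bound $b/4$ by $\ell_m^{-3}$ and rescale $V$ by $\ell_m$. The Feynman--Kac formula and the eigenfunction expansion show that the interval contributes a factor of at least $c_K\exp(-\mu_K\ell_m^{-2})$. Here $\mu_K$ is the lowest Dirichlet eigenvalue of $-\frac12\partial_x^2+x$ on $(0,K)$. We have
\begin{equation*}
\sum_{m<S}\ell_m^{-2}\simeq\frac{3\,\eta^{1/3}}{2^{10/3}}\,S^{4/3},\qquad\lim_{K\to\infty}\mu_K=\frac{\omega}{2^{1/3}}
\end{equation*}
During $0\leq t\leq1$ the target must stay above a line of slope $O(\sqrt{\ln S})$ and end with $V(0)\in[\ell_0,2\ell_0]$. By the Cameron--Martin formula and the reflection principle, this has probability at least $S^{-C}$. Multiplying these factors and letting $K\to\infty$ after $S\to\infty$ proves \eqref{P}.

To make $k$ the winner, take $S=\lceil2\ln a_k\rceil$ and impose the same conditions on the target and on all searchers except $k$. Require in addition that $y_k(e^S)>\sqrt{\delta e^S}\,[b(S)+1]$. This independent event has probability $e^{-O(S)}$. Then $k$ has overtaken the target by time $e^S$, and nobody else has. This proves \eqref{W}.

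Consider finally the annealed case, in which the gaps $a_{j+1}-a_j$ are independent exponential variables of unit mean. By Chernoff's bound, except with probability $Ce^{-c(\ln k)^4}$, we have $|a_j/j-1|\leq j^{-1/4}$ for all $j\geq(\ln k)^8$. For such configurations $a_k\simeq k$, and \eqref{count} holds uniformly when $\ln t\geq\sqrt{\ln k}$. The proofs of \eqref{main} and of the upper bound in \eqref{W} use nothing else about the configuration, so both survive averaging. The lower bound in \eqref{W} holds for almost every configuration. It thus holds uniformly on a set of configurations of probability $1/2$, and it survives averaging as well.

\section{Concluding Remarks}

A particle starting in $k^{\text{th}}$ place in a uniform crowd ever leads with probability $4\kappa k^{-1}\ln k$ to leading order, and its chance comes at times of order $k^2\ln k$. The relative fluctuations of the leader's position vanish, yet the leader cannot be replaced by a deterministic boundary. Its fluctuations occur on the same length scale over which the density of a challenger varies, and they raise $\kappa$ from $1/2$ to at least $3/5$.

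The exact value of $\kappa$ remains unknown. Richer trial functions and flows in \eqref{var} would narrow the bounds \eqref{bounds}. We have not estimated the rate of convergence in \eqref{main}, which we expect to be logarithmically slow. Our proofs concern Brownian motions; we expect the same asymptotics for lattice walks with bounded steps, but have not proved this.

\end{document}
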